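# THE SMALL EIGENVALUES OF SINAI'S WALK: FULL RANGE AND SHARP THRESHOLDS

Claude

*Autonomous unpublished manuscript*

Bovier and Faggionato showed that a bounded number of the lowest eigenvalues and eigenvectors of Sinai's walk on $(-N,N)$ are given asymptotically by the capacities and equilibrium potentials of the deepest valleys. We extend this description to the whole range of small eigenvalues and determine how often it fails. Among the eigenpairs below $e^{-h}$ and the valleys of depth at least $h$, the mean number with error above $e^{-w}$ has exact order $wN/h^3$, uniformly for $C\le w\le h\le c\sqrt N$. The description holds for all but a vanishing fraction of the first $K$ indices if and only if $K=o(N)$. It holds for all of them, up to relabeling, if and only if $K=o(N^{1/3})$, and with the original labeling if and only if $K=o(N^{1/5})$. No regularity of the law of the environment is assumed.

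**1. Introduction.** A recurrent one-dimensional walk in a random environment is trapped by the valleys of a potential, and it needs a time of order $e^h$ to leave a valley of depth $h$ [15]. One therefore expects each deep valley to produce one small eigenvalue of the generator. This picture was developed by renormalization in [10, 12]; see also [13], Appendix B. Bovier and Faggionato [5] proved it at the very bottom of the spectrum, using the potential theoretic method of [4]. Their theorem covers a bounded number of valleys whose depths, and differences of depths, are of order $\sqrt N$.

Later work removed such restrictions on the logarithmic scale. Kotowski and Virág [9] bound the eigenvalue counting function of a hopping chain by crossing numbers of its potential. They deduce Dyson's singularity and the limit law of the rescaled logarithms of the lowest eigenvalues. For a fixed potential, Le Peutrec, Nier and Viterbo [11] identify the exponential orders of the small eigenvalues through its bar code. To our knowledge, neither sharp eigenvalue asymptotics nor the eigenvector approximation has been proved for Sinai's walk when the number of valleys grows with $N$. We prove both, down to depths that do not depend on $N$.

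1.1. *The model.* As in [5], let $(\omega_x)_{x\in\mathbb Z}$ be i.i.d. with values in $[\kappa,1-\kappa]$, $\kappa>0$. The walk jumps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. We assume that $\xi_x=\ln((1-\omega_x)/\omega_x)$ has mean zero and positive variance. Note that $|\xi_x|\le b:=\ln(1/\kappa)$.

The potential is defined by $V(x)-V(x-1)=\xi_x$. Its additive constant plays no role and will be chosen as convenient. Intervals of sites are intervals of $\mathbb Z$. The positive constants $c,C$ depend only on the law of $\omega_0$ and may change from line to line.

1.2. *Dirichlet operators.* Let $\mathbb L$ be the identity minus the transition matrix, and let $\mathbb L(B)$ be its restriction to $B\subset\mathbb Z$. Functions on $B$ are extended by zero. These operators are symmetric with respect to
$$\mu(x)=e^{-V(x)}/\omega_x=e^{-V(x-1)}+e^{-V(x)}.$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mu)$, and $\hat f=\sqrt\mu\,f$. With $\nabla f(x)=f(x+1)-f(x)$,
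$$\mathcal E(f,g):=(f,\mathbb Lg)=\sum_xe^{-V(x)}\nabla f(x)\nabla g(x),\qquad \mathcal E(f):=\mathcal E(f,f).$$
Put $I=(-N,N)$. Let $\lambda_1<\dots<\lambda_{2N-1}$ be the eigenvalues of $\mathbb L(I)$, with normalized eigenvectors $\psi_j$.

1.3. *Depths and equilibrium potentials.* For $h>0$, a site $x\in I$ is an *$h$-minimum* if there are $-N\le p<x<q\le N$ with
$$V(p),V(q)\ge V(x)+h,\qquad V>V(x)\text{ on }[p,x),\qquad V\ge V(x)\text{ on }(x,q].\tag{1.1}$$
Let $M_h$ be the set of $h$-minima. The *depth* $d(x)$ is the largest $h$ such that $x\in M_h$, or $0$ if there is none.

List the sites of $I$ as $x_1,x_2,\dots$ by decreasing depth, breaking ties from left to right, and put $S_k=\{-N,N,x_1,\dots,x_k\}$. Lemma 1 below shows that, if $d(x_k)>0$, then $x_k$ maximizes the barrier to be crossed in order to reach $S_{k-1}$, and that this barrier is $d(x_k)$. Under the hypothesis of [5], this is therefore the labeling used there.

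Let $g_k(y)$ be the probability that the walk started at $y$ visits $x_k$ before $S_{k-1}$, time $0$ included. Set
$$u_k=g_k/\|g_k\|,\qquad \Lambda_k=\mathcal E(g_k)/\|g_k\|^2.$$
The numerator of $\Lambda_k$ is the capacity between $x_k$ and $S_{k-1}$. We also write $g_x,u_x,\Lambda_x$ when $x=x_k$. The error of the approximation is measured by
$$\Delta(j,k)=\max\Big\{|\ln(\lambda_j/\Lambda_k)|,\ \min_\pm\|\psi_j\pm u_k\|\Big\}.$$
Theorem 1 of [5] assumes that $q=|M_{a\sqrt N}|$ is bounded and that the $q$ depths are separated from each other, and from $a\sqrt N$, by $\delta\sqrt N$. It gives $\Delta(k,k)=O(e^{-\delta\sqrt N/10})$ for $k\le q$.

1.4. *Main results.* For $w\ge1$, say that $\lambda_j$ and $x_k$ are *$w$-matched* if $\Delta(j,k)\le e^{-w}$. This relation is one-to-one (Lemma 6). Let $X_N(h,w)$ be the number of $h$-minima that are not $w$-matched, plus the number of eigenvalues $\lambda_j\le e^{-h}$ that are not $w$-matched. Put
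$$D_h=1+N/h^2.$$
For $C\le h\le c\sqrt N$, this is the order of $\mathbf E|M_h|$.

THEOREM 1. (a) *For all $N,h,w\ge1$,*
$$\mathbf EX_N(h,w)\le C\,\frac wh\,D_h.$$

(b) *If $C\le w\le h\le c\sqrt N$, the number of $h$-minima that are not $w$-matched is bounded below by a sum of at least $cN/h^2$ independent Bernoulli variables, each of mean at least $cw/h$. In this range, therefore,*
$$c\,wN/h^3\le \mathbf EX_N(h,w)\le C\,wN/h^3.$$

To state the result in terms of indices, let $\varepsilon_k=\max\{\min_j\Delta(j,k),\min_j\Delta(k,j)\}$. This is small when the $k$th valley describes some eigenpair and the $k$th eigenpair is described by some valley.

THEOREM 2. *Let $1\le K=K_N\le 2N-1$. With limits taken in probability as $N\to\infty$:*

(i) *$K^{-1}\#\{k\le K:\varepsilon_k>\varepsilon\}\to0$ for every $\varepsilon>0$ if and only if $K=o(N)$;*

(ii) *$\max_{k\le K}\varepsilon_k\to0$ if and only if $K=o(N^{1/3})$;*

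(iii) *$\max_{k\le K}\Delta(k,k)\to0$ if and only if $K=o(N^{1/5})$.*

REMARK 1. For $h=a\sqrt N$ and $w=\delta\sqrt N$, Theorems 1(a) and 2(iii) recover the approximations of [5] in their probabilistic form, with failure probability $O_a(\delta)+o(1)$. At the other extreme, $h$ may be a large constant. The result then concerns a positive fraction of the spectrum, where the gaps are much smaller than $e^{-h-w}$.

REMARK 2. In [5], the prefactor $\lambda_ke^{d(x_k)}$ is placed between $cN^{-2}$ and $C$. By Lemma 4 and (4.6), $\Lambda_xe^{d(x)}$ is of order one for most valleys with depth in $[h,2h]$.

REMARK 3. The exceptions come from two neighboring deep minima at almost the same height. Such configurations appear in [10, 12] as rare events of order $1/h$. An analogous question, the density of errors of the renormalization picture for the random field Ising chain, is studied in [7].

The proof has three steps. In Section 2 we count coincidences among the slopes of $V$, a decomposition that goes back to Neveu and Pitman [14]. In Sections 3 and 4 we use equilibrium potentials, following [4, 5], to build a vector whose spectral measure lies essentially in a very narrow window. In Section 5 we prove the estimates that reduce this measure to one atom. These follow the scheme of one-dimensional localization proofs [3, 6], a passage from fixed to variable energy as in [8], and the use of two-valued perturbations as in [1, 2]. We prove them in full, since we need length scales that are polynomial in $|\ln\lambda|$. Theorems 1 and 2 are proved in Sections 6 and 7.

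**2. Extrema and slopes of the potential.** Fix $s>0$ and put $\bar M_s=M_s\cup\{-N,N\}$. Let $y<y'$ be consecutive points of $\bar M_s$, and let $z$ be the leftmost maximizer of $V$ on $[y,y']$. We call $[y,z]$ and $[z,y']$ *pieces*. A piece $\gamma$ with an endpoint in $M_s$ is an *$s$-slope*. Its *height* $H(\gamma)$ is the absolute difference of the values of $V$ at its endpoints.

LEMMA 1. (a) *$V(p)-V(q)<s$ if $y\le p\le q\le z$ or $z\le q\le p\le y'$.*

(b) *If $y\in M_s$, then $V(z)\ge V(y)+s$ and $V\ge V(y)$ on $[y,z]$. If $y'\in M_s$, then $V(z)\ge V(y')+s$ and $V>V(y')$ on $[z,y')$.*

PROOF. If (a) failed, the leftmost minimizer between $p$ and $z$ would be an $s$-minimum in $(y,y')$.

For (b), let $\beta(y)$ be the first site to the right of $y$ where $V\ge V(y)+s$. Then $V\ge V(y)$ on $[y,\beta(y)]$. No site of $(y,\beta(y)]$ satisfies the conditions on $p$ in (1.1). Hence $\beta(y)\le y'$, and so $\beta(y)\le z$. On $[\beta(y),z]$ apply (a). The argument for $y'$ is the same. □

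If $y_1<y_2<\cdots$ are the $s$-minima, the sites $\beta(y_i)$ are stopping times for $V$ read from the left. The pieces to the left of $y_i$ are known at time $\beta(y_i)$. By Lemma 1, the $s$-minima of the interval $[\beta(y_i),N]$ are exactly $y_{i+1},y_{i+2},\dots$.

2.1. *Elementary estimates.* Let $Y$ be a walk from $0$ whose steps have the law of $\xi_0$, or that of $-\xi_0$. For $a\ge0$ and $r>0$, let $T$ be its exit time from $[-a,r)$. Optional stopping gives the usual gambler's ruin bounds
$$c\frac{a+1}{a+r+1}\le \mathbf P(Y_T\ge r)\le C\frac{a+1}{a+r+1},\qquad \mathbf ET\le C(a+1)(r+1).\tag{2.1}$$
Let $T_a$ be the entrance time in $(-\infty,-a)$. For $j\ge1$, a walk starting in $[-a,-a+j]$ goes below $-a$ within $Cj^2$ steps with probability at least $c$. The mean time spent in this interval before $T_a$ is thus at most $Cj^2$, and
$$\mathbf E\sum_{i<T_a}(1+a+Y_i)e^{-a-Y_i}\le C.\tag{2.2}$$

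Let $h\ge C$. By Donsker's theorem, a block of $\lceil h^2\rceil$ sites contains, with probability at least $c$, a configuration (1.1) of depth $6h$. Also with probability at least $c$, $V$ oscillates by less than $h$ on the block. Apply the first fact to disjoint blocks, and the second after each time $\beta(y_i)$, with $s=h$. Comparison with binomial variables gives
$$\mathbf P\big(cN/h^2\le|M_h|\le CN/h^2\big)\ge1-Ch^2/N.\tag{2.3}$$

2.2. *Counting slopes.* For an endpoint $p$ of a slope, put $Z_p=\sum_qe^{-|V(q)-V(p)|}$, where $q$ runs over the two pieces meeting at $p$. A *chain* $\Gamma=(\gamma_1,\dots,\gamma_k)$ is a sequence of consecutive slopes. Its weight $Z(\Gamma)\ge1$ is the sum of $Z_p$ over its $k+1$ endpoints.

LEMMA 2. *Let $s\ge1$, $k\le6$, and let $J_1,\dots,J_k$ be real intervals. Then*
$$\mathbf E\sum_{\Gamma}Z(\Gamma)\prod_{i=1}^k1\{H(\gamma_i)\in J_i\}\le CD_s\prod_{i=1}^k\min\Big(1,\frac{|J_i|+1}s\Big).$$
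*The same bound holds when $I$ is replaced by a shorter interval.*

PROOF. *One slope.* Let $A_n$ be the event that $0\le Y_i\le Y_n$ for $i\le n$, that $Y_n\ge s$, and that $Y$ has no drop of size $s$ or more on $[0,n]$. We claim that
$$\sum_n\mathbf E\Big[\sum_{i\le n}\big(e^{-Y_i}+e^{Y_i-Y_n}\big);A_n,\ Y_n\in J\Big]\le C\min\Big(1,\frac{|J|+1}s\Big).\tag{2.4}$$
By time reversal it suffices to treat the terms $e^{-Y_i}$. Condition on the path up to a time $i<T_0$. The walk must next reach $[s,\infty)$ before $T_0$, which has probability at most $C(1+Y_i)/s$. From then on, $n$ must be a weak record time, with value in $J$, preceding the first drop of size $s$.

Each record is followed, with probability at least $c$, by an upward step of size at least $c$. It is followed, with probability at least $c/s$, by a drop of size $s$ before the next record. So the mean number of admissible $n$ is at most $C\min(|J|+1,s)$. Summing over $i$ with (2.2) proves (2.4).

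*An adjacent piece.* Consider the piece next to one end of a chain, and let $n$ be the distance from that end to the boundary. Read outward and with the appropriate sign, it is a path $Y\ge0$ that ends in $[s,\infty)$ or at time $n$. Its weight $\sum e^{-Y_i}$ is at most
$$U_n=\sum_{i\le n}e^{-Y_i}1\{\exists n'\in[i,n]:\ Y\ge0\text{ on }[0,n'],\text{ and }Y_{n'}\ge s\text{ or }n'=n\}.$$
Put $\varphi(n)=s^{-1}+(n+1)^{-1/2}$ and $\alpha(i)=\mathbf E[(1+Y_i)e^{-Y_i};i<T_0]$. The Markov property at time $i$ and (2.1), with upper level $\min(s,\sqrt{n-i+1})$, give $\mathbf EU_n\le C(\alpha*\varphi)(n)$. Now $\sum\alpha(i)\le C$, and $\varphi*\varphi\le CD_s$ on $[0,2N]$. Hence
$$\sum_{n+n'=m}\mathbf EU_n\,\mathbf EU_{n'}\le CD_s\qquad(m\le2N),\tag{2.5}$$
for either sign of the steps in each factor.

*Conclusion.* The weight $Z(\Gamma)$ is at most the sum of the weights of the $k$ slopes and the two adjacent pieces. Each of these is at least one, so the sum is at most $k+2$ times their product. For fixed endpoints of the slopes, the bounds above involve disjoint sets of increments, and the expectation factorizes. Sum over the position of the chain using (2.5), and then over the lengths of its slopes using (2.4). □

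The next lemma serves to construct exceptional valleys.

LEMMA 3. *There is a constant $Q$ with the following property. For $h\ge C$, $0\le a\le h$ and $h/2\le r\le9h$, the event*
$$Y_T\ge r,\qquad h^2/Q\le T\le Qh^2,\qquad \sum_{i\le T}e^{-a-Y_i}\le Q$$
*has probability at least $c(a+1)/h$.*

We call this event a *rise by $r$ with margin $a$*. The same event for $-Y$ is a *fall*.

PROOF. The first condition has probability at least $c(a+1)/h$. It suffices to show that its intersection with the failure of any other condition has probability at most $C(a+1)/(Qh)$. For $T>Qh^2$, use the bound on $\mathbf ET$. For $T<h^2/Q$, stop when $Y$ first exceeds $r/2$ and then use Kolmogorov's inequality. Finally, (2.1) and (2.2) give $\mathbf E[\sum_{i\le T}e^{-a-Y_i};Y_T\ge r]\le C/h$. □

**3. Potential theory.** For $p\le q$ let $R(p,q)=R(q,p)=\sum_{p\le i<q}e^{V(i)}$. By Cauchy–Schwarz,
$$|f(p)-f(q)|^2\le R(p,q)\,\mathcal E(f).\tag{3.1}$$
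Given $y_-<y<y_+$, let $e_y$ be the function that vanishes outside $(y_-,y_+)$ and equals $R(p,y_\pm)/R(y,y_\pm)$ at sites $p$ between $y$ and $y_\pm$. Then
$$\mathcal E(f,e_y)=\sum_\pm\frac{f(y)-f(y_\pm)}{R(y,y_\pm)}.\tag{3.2}$$
The function $g_k$ has this form, with $y=x_k$ and $y_\pm$ its neighbors in $S_{k-1}$. Thus $\mathcal E(f,g_k)=0$ whenever $f$ vanishes on $S_k$. In particular, the $g_k$ form an orthogonal basis for $\mathcal E$.

LEMMA 4. (a) *If $f$ vanishes on $\bar M_s$ and outside an interval of $\ell$ sites of $I$, then $\|f\|^2\le C\ell^2e^s\mathcal E(f)$.*

(b) *If $g_x$ is supported on $\ell$ sites, then $\Lambda_x\ge c\ell^{-2}e^{-d(x)}$. If $d(x)>0$, then $\mathcal E(g_x)\le Ce^{-V(x)-d(x)}$ and $\Lambda_x\le Ce^{-d(x)}$.*

PROOF. From a site $p$, follow its piece toward its endpoint in $\bar M_s$, up to the first zero $q$ of $f$. Lemma 1(a) gives $\mu(p)R(p,q)\le C\ell e^s$, so (a) follows from (3.1). The first claim of (b) is (a) with $s=d(x)+1$. The others follow from (3.2) and Lemma 1(b), because $S_k\subset\bar M_{d(x_k)}$. □

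From now on $e_y$ is used for $y\in M_s$, with $y_\pm$ its neighbors in $\bar M_s$. Put $m_y=\sum_p\mu(p)e_y(p)$.

LEMMA 5. *With $\ell=y_+-y_-$, we have $\mu(y)\le m_y\le C\ell^2\mu(y)$ and, for every $f$,*
$$|(f,e_y)-m_yf(y)|\le C\ell^2\big(e^s\mu(y)\mathcal E(f)\big)^{1/2}.$$

PROOF. Let $y<p<y_+$; the other side is treated in the same way. By Lemma 1(a),
$$\mu(p)e_y(p)R(y,p)\le\mu(p)\min\{R(y,p),R(p,y_+)\}\le C\ell e^s.$$
We also have $\mu(p)e_y(p)\le C\ell\mu(y)$. Up to the maximizer $z$, this holds because $V(p)\ge V(y)$. Beyond $z$, it follows from the last display and $R(y,p)\ge e^{V(y)+s}$. This bounds $m_y$. For the last claim, take the geometric mean of the two bounds and use (3.1). □

Let $\mathcal N(\lambda)=\#\{j:\lambda_j\le\lambda\}$.

LEMMA 6. *The relation $\Delta(j,k)\le1/e$ is one-to-one, and $\mathcal N(\lambda)\le\sum_k\min(1,\lambda/\Lambda_k)$.*

PROOF. Both $(\psi_j)$ and $(u_k)$ are orthogonal bases for $\mathcal E$. Hence the matrix
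$$P_{jk}=\frac{\mathcal E(\psi_j,u_k)^2}{\lambda_j\Lambda_k}=\frac{\lambda_j}{\Lambda_k}(\psi_j,u_k)^2$$
is doubly stochastic. If $\Delta(j,k)\le1/e$, then $P_{jk}\ge e^{-1/e}(1-e^{-2}/2)^2>1/2$, which gives the first claim. The second follows from $\sum_{j:\lambda_j\le\lambda}P_{jk}\le\min(1,\lambda/\Lambda_k)$. □

**4. Approximate eigenvectors.** In this section $h\ge C$, and
$$\sqrt h\le v\le h/4,\qquad h/2\le s\le2h,\qquad \eta=e^{-v/10}.$$
A site $x$ with $s+v\le d(x)\le s+3v$ is *regular* if it satisfies the following two conditions, and *irregular* otherwise.

(R1) No chain of three $s$-slopes, one of which has endpoint $x$, has all its heights at most $s+7v$.

(R2) Every interval of $\lceil h^3\rceil$ sites in $I\cap[x-4h^3,x+4h^3]$ contains a $5h$-minimum.

By Section 2.1, (R2) fails at a given site with probability at most $Ce^{-ch}$. Together with Lemma 2, this gives
$$\mathbf E\#\{\text{irregular sites}\}\le CD_h(v/h)^3.\tag{4.1}$$

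PROPOSITION 1. *A regular site $x$ is an endpoint of a slope $\gamma_x$ of height $H_1=d(x)$ such that*
$$\Lambda_x\ge cZ(\gamma_x)^{-2}e^{-d(x)}.\tag{4.2}$$
*The next slope beyond $\gamma_x$ has height $H_2\ge H_1$, where $H_2=\infty$ if there is none. If $\rho_x:=Z_xe^{H_1-H_2}\le c$, there are $\Lambda>0$ and a unit vector $\phi$, supported in $I\cap[x-3h^3,x+3h^3]$, such that:*

(i) $\|\phi-u_x\|+|\ln(\Lambda/\Lambda_x)|\le C\sqrt{\rho_x}+\eta$;

(ii) $\sum_{j:|\lambda_j/\Lambda-1|>\eta}(\psi_j,\phi)^2\le\eta^2$;

(iii) *if $|\lambda_j/\Lambda-1|\le\eta$, then $|(\psi_j,\phi)|\le\eta+h^C|\hat\psi_j(y)|$ for some $y$ equal to $x$ or to a neighbor of $x$ in $M_s$.*

PROOF. Normalize $V(x)=0$, and put $t=d(x)$ and $\theta=e^{-v/4}$. We write $A\lesssim B$, or $A=O^*(B)$, for $|A|\le h^CB$. By (R2), all lengths $\ell$ below are $O(h^3)$.

*Step 1: geometry.* Call a site *visible* if the inequality in (1.1) between $V$ and $V(x)$ holds all the way from $x$ to that site. The highest visible level equals $t$ in one direction, which we call $+$. It is at least $t$ in the other direction, called $-$. Let $H_{\pm1},H_{\pm2},\dots$ be the heights of the successive slopes in these directions, equal to $\infty$ when the slope does not exist. Let $y_\pm$ be the neighbors of $x$ in $\bar M_s$.

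By Lemma 1, $H_1\le t$. If $H_1<t$ or $H_2<H_1$, then $y_+$ is a visible point of $M_s$. The top of the third slope is then visible too, so $H_1,H_2,H_3\le t$, contrary to (R1). If $H_{-1}<t$, then $y_-$ is a visible point of $M_s$, so $H_{-2}\le H_{-1}<t$, again contrary to (R1). Therefore
$$H_1=t\le H_2,\qquad H_{-1}\ge t.$$
All heights are at least $s\ge t-3v$. By (R1), one of $H_{-1},H_{-2}$ exceeds $s+7v\ge t+4v$. Hence $H_{-1}+H_{-2}\ge2t+v$. We distinguish two cases.

*Case A:* $H_2\ge t+v$.

*Case B:* $H_2<t+v$. Here (R1) gives $H_{-1},H_3>t+4v$. The lower of the two minima $x,y_+$, or the left one if they are level, has depth at least $\min(H_{-1},H_3)>t$. It must be $y_+$. So $y_+$ precedes $x$ in the labeling.

For $f$ supported in $I$, the bound $|f(y_\pm)|\le\mu(y_\pm)^{-1/2}\|f\|$ gives
$$\frac{|f(y_\pm)|}{R(x,y_\pm)}\le Ce^{-(H_{\pm1}+H_{\pm2})/2}\|f\|\le Ce^{-t-v/2}\|f\|.\tag{4.3}$$
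The last inequality holds for $y_-$ in both cases, and for $y_+$ in Case A. We also have $e^{-t}\lesssim\mathcal E(e_x)\le Ce^{-t}$ and $1\le m_x\lesssim1$.

*Step 2: comparison of $g_x$ and $e_x$.* Let $x=x_k$ and $f=g_x-e_x$. This function vanishes on $S_k$, so $\mathcal E(f,g_x)=0$ and
$$\mathcal E(e_x)-\mathcal E(g_x)=\mathcal E(f)=-\mathcal E(f,e_x)=\sum_\pm\frac{f(y_\pm)}{R(x,y_\pm)}\le Ce^{-t-v/2}\|f\|.$$
In Case B we used $f(y_+)=0$. Lemma 4(a) gives $\|f\|^2\lesssim e^t\mathcal E(f)$. Hence $\|f\|\lesssim e^{-v/2}$ and $\mathcal E(f)\lesssim e^{-t-v}$. Lemma 5, applied to $e_x$, gives $\|e_x\|^2=m_x+O^*(\theta)$. Therefore
$$\big\|u_x-e_x/\sqrt{m_x}\big\|\lesssim\theta,\qquad \Lambda_x=(1+O^*(\theta))\,\mathcal E(e_x)/m_x.\tag{4.4}$$

Let $z<z'$ be the tops of the two slopes at $x$. The indicator of $(z,z']$ has energy at most $2e^{-t}$, and Lemma 5 applied to it gives $m_x\le CZ_x$. Since also $R(x,y_+)\le Z(\gamma_x)e^t$, we obtain (4.2).

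*Step 3: the vector $\phi$.* Let $f$ be a unit vector in the span of the $\psi_j$ with $\lambda_j\le e^{-t+v/2}$. Lemma 5 gives $(f,e_x)=m_xf(x)+O^*(\theta)$.

In Case A put $\phi_0=e_x$ and $\Lambda=\mathcal E(e_x)/m_x$. By (3.2) and (4.3),
$$\mathcal E(f,\phi_0)=\Lambda(f,\phi_0)+O^*(e^{-t}\theta).\tag{4.5}$$

In Case B put $y=y_+$ and $r=m_x/m_y$, so that $r\le C\rho_x\le1/16$. Define
$$\phi_0=e_x-re_y,\qquad \Lambda=\frac{1+r}{m_xR(x,y)}.$$
Since $r\sqrt{\mu(y)}\le m_x\lesssim1$, Lemma 5 gives
$$(f,\phi_0)=m_x(f(x)-f(y))+O^*(\theta).$$
The resistances from $x$ and $y$ to their outer neighbors in $\bar M_s$ are at least $ce^{t+3v}$. Thus (3.1) and (3.2) give
$$\mathcal E(f,\phi_0)=(1+r)\frac{f(x)-f(y)}{R(x,y)}+O(e^{-t-v}).$$
So (4.5) holds in this case too.

In both cases $\|\phi_0\|\ge1$, $\mathcal E(\phi_0)\le Ce^{-t}$ and $e^{-t}\lesssim\Lambda\le Ce^{-t}$. Set $\phi=\phi_0/\|\phi_0\|$. Claim (i) follows from (4.4) and, in Case B, from $\|re_y\|^2\le rm_x$. Claim (iii) follows from the formulas for $(f,\phi_0)$. In (ii), the eigenvalues above $e^{-t+v/2}$ contribute at most $Ce^{-v/2}$, by the energy bound. By (4.5), the others contribute $O^*(\theta^2/\eta^2)=O^*(\eta^3)$. □

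We record a consequence. Take $h=t$, $v=\sqrt t$ and $s=t-v$. Then (4.1), (4.2) and Lemma 2 give, for $t\ge C$ and $A\ge1$,
$$\mathbf E\#\{x:\ t\le d(x)\le t+b,\ \Lambda_x<e^{-t}/A\}\le C(A^{-1/2}+t^{-1/2})D_t/t.\tag{4.6}$$

**5. Localization and separation of eigenvalues.** Throughout this section $h\ge C$ and $\mathcal J=[e^{-5h},e^{-h/3}]$. For an interval $B$, let $G_B^\lambda=\mu^{1/2}(\mathbb L(B)-\lambda)^{-1}\mu^{-1/2}$. This symmetric matrix depends only on the environment in $B$.

5.1. *Localization.*

LEMMA 7. *Let $\lambda\in\mathcal J$ and let $n$ be an integer with $h^{10}\le n\le|B|$. With probability at least $1-C|B|e^{-cn/h^6}$, the matrix $G_B^\lambda$ exists and*
$$|G_B^\lambda(p,q)|\le e^{Cn}2^{-|p-q|/n}\qquad(p,q\in B).$$

PROOF. Put $\epsilon=\sqrt\lambda$. To a nonzero solution of $\mathbb Lf=\lambda f$ on $\mathbb Z$, associate $F_p=(\alpha_p,\alpha_p')=e^{-V(p)/2}(f(p),\nabla f(p)/\epsilon)$. Then
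$$\alpha_p=e^{-\xi_p/2}(\alpha_{p-1}+\epsilon\alpha'_{p-1}),\qquad \alpha'_p=e^{\xi_p/2}\alpha'_{p-1}-\epsilon\alpha_p/\omega_p.$$
The transfer matrix has determinant one and equals $\mathrm{diag}(e^{-\xi_p/2},e^{\xi_p/2})+O(\epsilon)$.

Let $\pi_p=\alpha_p^2/|F_p|^2$. The function $\xi\mapsto\ln(\pi e^{-\xi}+(1-\pi)e^\xi)$ vanishes at $0$, and its second derivative is at least $c\pi(1-\pi)$ on $[-b,b]$. Since $\mathbf E\xi_p=0$, a solution with data prescribed on the left satisfies
$$\mathbf E\big[\ln(|F_{p+1}|/|F_p|)\mid\omega_i,\ i\le p\big]\ge c\pi_p(1-\pi_p)-C\epsilon.\tag{5.1}$$

Suppose that $p<x<q$ and $V(p),V(q)\ge V(x)+6h$. Testing with the indicator of $(p,q]$ shows that the principal eigenvalue of $\mathbb L((p,q])$ is at most $2e^{-6h}<\lambda$. Pairing $f$ with the positive principal eigenvector shows that $f$ cannot have a strict constant sign on $[p,q+1]$.

With probability at least $c$, the interior of a block of $\lceil h^2\rceil$ sites contains two disjoint intervals of this kind. Then neither $f$ nor $\nabla f$ has a strict constant sign there. In one step, $F$ cannot pass from a narrow cone around one half-axis to a narrow cone around another. So $\pi_p(1-\pi_p)\ge c$ somewhere in the interior of the block.

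By (5.1), the increment of $\ln|F|$ over a block therefore has conditional mean at least $c$. Its modulus is at most $Ch^2$. Azuma's inequality gives
$$\mathbf P(|F_{p+n}|<2|F_p|)\le e^{-cn/h^6}.$$
The same argument applies from right to left.

Let $f^-$ and $f^+$ be solutions vanishing at the left and right outer boundary of $B$, respectively. With the stated probability,
$$|F^-_{p+n}|\ge2|F^-_p|,\qquad |F^+_{p+n}|\le|F^+_p|/2$$
whenever $[p,p+n]$ lies between these two boundary sites. A product of $n$ transfer matrices has norm at most $e^{Cn}$. So the angle between the lines spanned by $F_p^-$ and $F_p^+$ is at least $e^{-Cn}$.

Consequently $W=|\det(F_p^-,F_p^+)|$, which does not depend on $p$, satisfies $|F_p^-||F_p^+|\le e^{Cn}W$ for all $p\in B$. For $p\le q$,
$$|G_B^\lambda(p,q)|=\frac{|\hat f^-(p)\hat f^+(q)|}{\epsilon W}\le\frac{C|F_p^-||F_q^+|}{\epsilon W}.$$
The claim follows, since $1/\epsilon\le e^n$. □

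PROPOSITION 2. *Let $p,q\in I$ and $L=|p-q|\ge h^{150}$. With probability at least $1-\exp(-L^{1/10})$,*
$$|\hat\psi_j(p)\hat\psi_j(q)|\le\exp(-L^{1/6})\qquad\text{whenever }\lambda_j\in\mathcal J.$$

PROOF. Let $r=L/3$ and $B_p=I\cap[p-r,p+r]$. Put $\Phi_p(\lambda)=\sum_a|G^\lambda_{B_p}(p,a)|$, where $a$ runs over the endpoints of $B_p$ that have a neighbor in $I\setminus B_p$. Set $\Phi_p=\infty$ on the spectrum of $\mathbb L(B_p)$. The eigenvalue equation gives $|\hat\psi_j(p)|\le\Phi_p(\lambda_j)$. Define $B_q$ and $\Phi_q$ likewise, and note that $h^6\le r^{1/24}$.

The entries of $G_{B_p}^\lambda$ are rational in $\lambda$, of degree at most $|B_p|$. Hence
$$\Sigma=\{\lambda\in\mathcal J:\Phi_p(\lambda)>e^{-\sqrt r}\}$$
is a union of at most $Cr$ intervals or points. By Lemma 7 with $n=\lceil r^{1/3}\rceil$, its expected Lebesgue measure is at most $Cr\exp(-cr^{7/24})$. Thus $|\Sigma|\le\exp(-r^{1/4})$, except with probability $\exp(-r^{1/4})$.

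The midpoints of the components of $\Sigma$ are independent of the environment in $B_q$. Apply Lemma 7 to $B_q$ at each of them, with $n=\lceil r^{1/6}\rceil$. The probability of any failure is at most $Cr^2\exp(-cr^{1/8})$. Otherwise the resolvent identity gives, on all of $\Sigma$,
$$\Phi_q\le e^{-\sqrt r}+\exp(Cr^{1/6}-r^{1/4})\le\exp(-L^{1/6}).$$
Hence $\min(\Phi_p,\Phi_q)\le\exp(-L^{1/6})$ on $\mathcal J$. Since $|\hat\psi_j|\le1$, this suffices. □

5.2. *Separation.* Put $\delta=\exp(-h^{1/3})$. Given $y\in B$, call a normalized eigenpair $(\lambda,\psi)$ of $\mathbb L(B)$ *heavy at $y$* if $\lambda\le e^{-h/3}$ and $\hat\psi(y)^2\ge\sqrt\delta$.

PROPOSITION 3. *Let $B$ be an interval with $|B|\le h^{151}$, and let $y\in B$. The probability that both of the following hold is at most $\exp(-h^c)$:*

(a) *there is $\beta>y$ in $B$ with $V(\beta)\ge V(y)+h/3$ and $V\ge V(y)$ on $[y,\beta]$;*

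(b) *$\mathbb L(B)$ has an eigenvalue $\lambda$ heavy at $y$, and another eigenvalue within $\delta\lambda$ of it.*

PROOF. Normalize $V(y)=0$, and put $n=2\lceil h^{1/4}\rceil$ and $y'=y+n$. Condition (a) forces $\beta>y'$, so we may assume $y'\in B$.

*Step 1: exchanges.* Split $(y,y']$ into pairs $\{p,p+1\}$. Exchanging $\omega_p$ and $\omega_{p+1}$ preserves the law of the environment and changes $V$ only at $p$. It changes $\mu(B)$ by
$$\pm2e^{-V(p-1)}(e^{-\xi_p}-e^{-\xi_{p+1}}).$$
Call $V(p-1)$ the *level* of the pair. Call the pair *active* if $|\xi_p-\xi_{p+1}|\ge c$, where $c$ is chosen so that this has positive probability.

Except with probability $\exp(-h^c)$, every $\lceil n^{1/8}\rceil$ consecutive pairs include an active one, and the levels have range at least $n^{1/4}$. We can then select $m\ge cn^{1/8}$ active pairs whose levels differ pairwise by at least $n^{1/8}$. This event and the selection depend only on the unordered pairs.

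Condition on everything except the order within the selected pairs. There remain $2^m$ equally likely environments. The changes of mass are geometrically separated, so any two of these environments satisfy
$$|\mu(B)-\tilde\mu(B)|\ge e^{-Cn}.\tag{5.2}$$

*Step 2: exchanges move heavy eigenvalues.* Let $(\lambda,\psi)$ be heavy at $y$. By (3.1), $|\psi-\psi(y)|\le e^{Cn-h/6}$ on $[y,y']$, so $|\psi|\ge c\delta^{1/4}$ there. Summation by parts gives
$$e^{-V(p)}\psi(p)\nabla\psi(p)=\sum_{q<p}e^{-V(q)}(\nabla\psi(q))^2-\lambda\sum_{q\le p}\mu(q)\psi(q)^2\in[-\lambda,\lambda].$$
Hence $|\nabla\psi|\le e^{Cn}\delta^{-1/4}\lambda$ on $[y,y']$.

Let $(\tilde\lambda,\tilde\psi)$ be heavy at $y$ for another of the $2^m$ environments. The two eigenvalue equations give
$$(\tilde\lambda-\lambda)\sum\tilde\mu\psi\tilde\psi=\lambda\sum(\mu-\tilde\mu)\psi\tilde\psi-(\mathcal E-\tilde{\mathcal E})(\psi,\tilde\psi).$$
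The sum on the left is bounded by $C$ in modulus, because $c\le\tilde\mu/\mu\le C$. By (5.2), the sum on the right has modulus at least $e^{-Cn}\sqrt\delta-e^{Cn-h/6}$. The last term has modulus at most $e^{Cn}\delta^{-1/2}\lambda\tilde\lambda$. Therefore
$$|\tilde\lambda/\lambda-1|\ge e^{-Cn}\sqrt\delta>10\delta.\tag{5.3}$$

*Step 3: a spectrum that does not move.* Suppose that (a) and (b) hold. We claim that $\mathbb L(B\setminus[y,y'])$ has an eigenvalue within $2\delta\lambda$ of $\lambda$.

By interlacing, $\mathbb L(B\setminus\{y\})$ has an eigenvalue $\nu$ within $\delta\lambda$ of $\lambda$. If it comes from the part to the left of $y$, the claim holds. Otherwise let it be the $i$th eigenvalue on $B\cap(y,\infty)$. For a unit vector $f$ in the span of the first $i$ eigenvectors there, put
$$f^*=f1_{(y',\infty)}-f(y')1_{(y',\beta]}.$$
By (3.1), $f^2\le e^{Cn}\nu$ on $(y,y']$. Using (a), we get
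$$\|f-f^*\|^2\le|B|e^{Cn}\nu\le e^{-ch},\qquad \mathcal E(f^*)^{1/2}\le\nu^{1/2}(1+e^{Cn-h/6}).$$
By min–max, the $i$th eigenvalue on $B\cap(y',\infty)$ lies in $[\nu,\nu(1+e^{-ch})]$. This proves the claim.

The operator $\mathbb L(B\setminus[y,y'])$ is the same in all $2^m$ environments. By (5.3), each of its eigenvalues can serve for at most one of them. So the conditional probability of (a) and (b) is at most $|B|2^{-m}$. □

5.3. *From approximate to exact eigenvectors.*

PROPOSITION 4. *In the setting of Section 4, for each $x\in I$ the following holds outside an event of probability $\exp(-h^c)$. If $x=x_k$ is regular and $\rho_x\le c$, then $\min_j\Delta(j,k)\le C(\sqrt{\rho_x}+\eta)$.*

PROOF. Let $A$ and $B$ be the sets of sites of $I$ within distance $3h^3$ and $2h^{150}$ of $x$, respectively. Discard the exceptional events of Proposition 2 for $p\in A$, $q\in I\setminus B$, and those of Proposition 3 for $y\in A$.

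Take $\phi,\Lambda$ from Proposition 1. Since $h/2\le d(x)\le3h$, we have $[\Lambda/2,2\Lambda]\subset\mathcal J$. Using $\sum_j|\hat\psi_j(p)\hat\psi_j(q)|\le1$, we get
$$\sum_{\lambda_j\in\mathcal J}(\psi_j,\phi)^2\|\psi_j1_{B^c}\|^2\le\sum_{p\in A,\ q\in I\setminus B}\ \sum_{\lambda_j\in\mathcal J}\hat\psi_j(p)^2\hat\psi_j(q)^2\le e^{-4h^2}.$$
Call $j$ *local* if $|\lambda_j/\Lambda-1|\le\eta$ and $\|\psi_j1_{B^c}\|\le e^{-h^2}$. The last bound and Proposition 1(ii) give
$$\sum_{j\text{ local}}(\psi_j,\phi)^2\ge1-2\eta^2.\tag{5.4}$$
There are at most $2|B|$ local indices, because $\sum_j\|\psi_j1_B\|^2=|B|$. By (5.4) and Proposition 1(iii), one of them satisfies $|\hat\psi_j(y)|\ge h^{-C}$, where $y$ is $x$ or a neighbor of $x$ in $M_s$. By (R2) and Lemma 1, this $y$ satisfies condition (a) of Proposition 3.

Let $E$ be the spectral subspace of $\mathbb L(B)$ for the eigenvalues within $2\eta\Lambda$ of $\Lambda$. For local $j$ we have $\|(\mathbb L(B)-\lambda_j)(\psi_j1_B)\|\le e^{-h^2}$. Hence every local $\psi_j$ is within $e^{-h}$ of $E$.

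As $\dim E\le|B|$, it follows that $E$ contains an eigenvector heavy at $y$. Since $5\eta\le\delta$, Proposition 3 gives $\dim E=1$. Thus there is only one local index $j$. By (5.4), $\min_\pm\|\psi_j\pm\phi\|\le2\eta$, and Proposition 1(i) concludes the proof. □

**6. Counting the exceptions (proof of Theorem 1).**

6.1. *Unmatched minima.* We first prove
$$\mathbf E\#\{x:\ h\le d(x)<2h,\ x\text{ is not }w\text{-matched}\}\le CD_hw/h.\tag{6.1}$$
Take $v=\sqrt h+10w$. If $h\le C$ or $v>h/4$, then $w\ge ch$. In that case (6.1) follows from $\mathbf E|M_h|\le CD_h$, which is contained in Lemma 2.

Otherwise let $s$ run through $h-v,h,h+v,\dots$, up to $2h$. There are $O(h/v)$ values, and the intervals $[s+v,s+2v)$ cover $[h,2h)$. By (4.1), the irregular sites contribute in total at most
$$CD_h(v/h)^2\le CD_hw/h.$$
The exceptional events of Proposition 4 contribute at most $CNh\exp(-h^c)\le CD_h/h$.

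Any other unmatched site has $\rho_x\ge ce^{-2w}$. It is then an end of a chain $\Gamma$ of two slopes whose heights satisfy $H_1\in[s,s+3v]$ and
$$1\le Z(\Gamma)\min\big(1,Ce^{2w-|H_2-H_1|}\big).$$
Apply Lemma 2 on unit intervals and sum. The mean number of these chains is at most $CD_hvw/h^2$ for each $s$. This proves (6.1).

Summing (6.1) over $h,2h,4h,\dots$ gives the same bound for all unmatched $h$-minima.

6.2. *Unmatched eigenvalues.* We may assume $h\ge C$, since $X_N\le4N$. We claim that
$$\mathbf E\sum_{x:d(x)<h}\min(1,e^{-h}/\Lambda_x)\le CD_h/h.\tag{6.2}$$
For $x\notin M_h$, the support of $g_x$ lies in the component of $I\setminus M_h$ containing $x$. By Section 2.1, the size of this component has second moment at most $Ch^4$. By Lemma 4(b), the sites with $d(x)<h-\sqrt h$ therefore contribute at most $CNh^4e^{-\sqrt h}$.

For the other sites take $v=\sqrt h$ and $s=h-2v$. The irregular ones contribute at most $CD_hh^{-3/2}$. By (4.2), a regular one contributes at most $CZ(\gamma_x)e^{-(h-H(\gamma_x))/2}$. Lemma 2, applied on unit intervals, now gives (6.2).

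By Lemma 4(b), we can choose $\lambda^*=Ce^{-h}\ge e^{-h}$ so that every eigenvalue matched to an $h$-minimum is at most $\lambda^*$. Lemma 6 and (6.2) give
$$\mathbf E\big(\mathcal N(\lambda^*)-|M_h|\big)_+\le CD_h/h.\tag{6.3}$$
The matching is one-to-one. So the number of unmatched eigenvalues up to $\lambda^*$ is at most $\mathcal N(\lambda^*)-|M_h|$ plus the number of unmatched $h$-minima. This proves Theorem 1(a).

6.3. *The lower bound.* Let $C\le w\le h$. Fix $x$ and normalize $V(x)=0$. We prescribe the potential on both sides of $x$, using Lemma 3.

*Left of $x$.* Read leftward, $V$ makes one upward step and then rises by $8h$ with margin $0$, ending at a site $p$. It then falls by $5h$ and rises by $5h$, both with margin $h$. This has probability at least $c/h$, and it creates a $5h$-minimum to the left of $p$.

*Right of $x$.* The potential goes through three stages.

1. It rises by $h$ with margin $0$. This has probability at least $c/h$.
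2. It falls to level $-1$ with margin $h$, and $\sum e^{-V}\le C$ along this fall. By (2.2) and Markov's inequality, this has probability at least $c$.
3. It rises by $9h$ with margin $w$, ending at a site $p'$. This has probability at least $cw/h$.

The resulting event $E_x$ has probability at least $cw/h^3$. It involves only sites within $Ch^2$ of $x$. We show that, if these sites lie in $I$, then on $E_x$ the site $x$ is an unmatched $h$-minimum.

We have $h\le d(x)\le2h+b$. The leftmost minimizer on $[p,p']$ is an $8h$-minimum to the right of $x$. So $g_x$ is supported on at most $Ch^2$ sites, all to the left of $p'$, and Lemma 4(b) gives $\Lambda_x\ge e^{-3h}$. The function $f=1_{(p,p']}$ satisfies
$$\mathcal E(f)\le2e^{-8h},\qquad\|f\|^2\le Ce^w.$$

The function $g_x(1-f)$ has energy at most $2e^{-8h}$. Indeed, if it is nonzero, the nearest zero $a$ of $g_x$ on the left satisfies $a<p$. The energy of $g_x$ on $[a,x]$ is then $1/R(a,x)\le e^{-8h}$, and the cut at $p$ adds at most $e^{-8h}$. By Lemma 4(a) with $s=3h$, we get $\|g_x(1-f)\|\le1\le\|g_xf\|$. Hence $\|g_x\|^2\le2(g_x,f)$, and so $(u_x,f)\ge1/2$.

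If $x$ were $w$-matched with $\lambda_j$, we would have
$$\tfrac12\le|(\psi_j,f)|+e^{-w}\|f\|\le(\mathcal E(f)/\lambda_j)^{1/2}+Ce^{-w/2}\le Ce^{-2h}+Ce^{-w/2}.$$
This is false for $w\ge C$.

On $E_x$ we have $V(x)\le V\le V(x)+3h$ on $[x,x+h^2/Q]$. This excludes the left-hand prescription at every other site of that interval. So the events $E_x$ are disjoint when $x$ ranges over $\lfloor h^2/Q\rfloor$ consecutive sites.

Choose at least $cN/h^2$ disjoint blocks of length $Ch^2$ in $I$, and take such a stretch of sites at the center of each block. Each block then contains an event $E_x$ with probability at least $cw/h$, independently of the others. This proves Theorem 1(b). □

**7. The three thresholds (proof of Theorem 2).**

7.1. *Parts* (i) *and* (ii). Fix $w\ge1$, and suppose that $h\to\infty$ and $N/(Kh^2)\to\infty$. By (2.3) and Theorem 1(a), with probability tending to one at least $K$ of the $2h$-minima are matched. Their eigenvalues are distinct and at most $Ce^{-2h}\le e^{-h}$. On this event $d(x_K)\ge h$ and $\lambda_K\le e^{-h}$, so
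$$\#\{k\le K:\varepsilon_k>e^{-w}\}\le X_N(h,w).$$
If $K=o(N)$, take $h=(N/K)^{2/5}$; then $\mathbf EX_N=o(K)$. If $K=o(N^{1/3})$, take $N^{1/3}\ll h\ll(N/K)^{1/2}$; then $\mathbf EX_N\to0$.

For the converses, fix $w$ as large as Theorem 1(b) requires, and pass to a subsequence. Suppose that $K\ge aN$ for some $a>0$, and take for $h$ a large constant. With probability tending to one, $|M_h|\le K$ and at least $cN/h^3$ of the $h$-minima are unmatched. So the convergence in (i) fails.

Suppose that $K\ge aN^{1/3}$, and take $h=a'N^{1/3}$ with $a'$ large. Then $|M_h|\le K$ with probability tending to one, while an unmatched $h$-minimum exists with probability bounded away from zero. So the convergence in (ii) fails.

7.2. *Sufficiency in* (iii). Fix $w\ge1$ and choose $N^{2/5}\ll h\ll(N/K)^{1/2}$. By (2.3), Theorem 1(a) and (6.3), with probability tending to one $|M_h|\ge K$ and the matching induces a permutation of $\{1,\dots,|M_h|\}$. This permutation is the identity unless there is an *inversion*, by which we mean
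$$k<k'\le|M_h|,\qquad\Lambda_{k'}\le3\Lambda_k.$$
We show that, for any $h\ge N^{2/5}$, an inversion with $h\le d(x_{k'})<2h$ has probability at most $CD_h^2/h$. Summing over dyadic multiples of the chosen $h$ then gives $CN^2/h^5\to0$.

Put $v=\sqrt h$. By Lemma 4(b), an inversion satisfies $0\le d(x_k)-d(x_{k'})\le C\ln N\le v$. So both depths lie in $[s+v,s+3v]$ for one of the $O(h/v)$ values $s=h-v,h,h+v,\dots$, up to $2h$. By (4.1), except with probability $CD_h/h$, there is no irregular site for any of these values.

For regular sites, (4.2) and Lemma 4(b) show that the distinct slopes $\gamma=\gamma_{x_k}$ and $\gamma'=\gamma_{x_{k'}}$ satisfy
$$H(\gamma),H(\gamma')\in[s,s+3v],\qquad 1\le C\max\{Z(\gamma),Z(\gamma')\}\,e^{-|H(\gamma)-H(\gamma')|/2}.\tag{7.1}$$
This condition is symmetric. We may therefore assume that $\gamma$ and $\gamma'$ are attached to $s$-minima $y_i<y_j$, respectively, numbered from the left.

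If $j\le i+2$, the two slopes are the ends of a chain of at most six slopes. By Lemma 2, the mean number of such pairs satisfying (7.1) is at most $CD_hv/h^2$.

If $j\ge i+3$, then $H(\gamma)$ and $Z(\gamma)$ are known at time $\beta(y_{i+1})$. Moreover, $\gamma'$ is a slope of the interval $[\beta(y_{i+1}),N]$, with the same weight. Bound the maximum in (7.1) by the product. Apply Lemma 2 first to $\gamma'$, conditionally on the past, and then to $\gamma$. The mean number of such pairs is at most $C(D_h/h)(D_hv/h)$.

Summing over $s$ gives $CD_h^2/h$, as required.

7.3. *Necessity in* (iii). Suppose that $K\ge aN^{1/5}$ along a subsequence. Take $h=a'N^{2/5}$, with $a'$ so large that $|M_h|\le K$ with probability tending to one. We produce two valleys whose rates are in the wrong order.

For $t\in[h,2h]$ and a fixed integer $n\ge0$, define an event $E_x(t,n)$ as follows. Normalize $V(x)=0$ and use the left-hand prescription of Section 6.3. To the right, $V$ stays in $[0,2b]$ for $n$ steps and then rises to level $t$ with margin $0$. It then falls by $3h$ with margin $0$, and rises by $4h$ with margin $h$.

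This event has probability at least $c_nh^{-3}$, where $c_n>0$ depends on $n$. On it, $d(x)\in[t,t+b]$, and there are $3h$-minima on both sides of $x$ within distance $Ch^2$.

Use blocks and central stretches as in Section 6.3. For the same reason as there, at most one site in a stretch carries any of these events. By Lemma 1, the values of $\min(d,3h)$ between the two $3h$-minima are the same whether computed in the block or in $I$. Hence the same is true of $d(x)$ and $\Lambda_x$.

*Fast valleys.* Apply (4.6) with the block in place of $I$, and fix $A$ large. With probability at least $c/h$, the central stretch contains a site $x$ for which $E_x(t,0)$ holds and $\Lambda_x\ge e^{-t}/A$.

*Slow valleys.* On $E_x(t,n)$, Lemma 4(b) and (3.1) give $g_x\ge1/2$ on $[x,x+n]$ once $h$ is large. Thus $\Lambda_x\le Ce^{-t}/n$. Fix $n$ so large that this is less than $e^{-t-b-3}/A$. The central stretch contains such a site with probability at least $c/h$.

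Put $t_i=h+i(2b+2)$ for $0\le i\le ch$, and split the blocks into two groups of comparable size. A block of the first group gets the label $i$ if it has a slow valley with $t=t_i$. A block of the second group gets the label $i$ if it has a fast valley with $t=t_i+b+1$.

The blocks are independent and each has at most one label. After independent thinning, each label has probability exactly $c/h$ in each block. Each group contains at least $cN/h^2=c(a')^{-5/2}\sqrt h$ blocks. By the second moment bound for the birthday problem, the two groups share a label with probability bounded away from zero.

A shared label gives a fast valley $x_k$ that is deeper than a slow valley $x_{k'}$. So $k<k'\le|M_h|$ and $\Lambda_k>e^2\Lambda_{k'}$. Since $\lambda_k<\lambda_{k'}$, one of $\Delta(k,k)$ and $\Delta(k',k')$ exceeds $1$. The convergence in (iii) therefore fails. □
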